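\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}

\begin{center}
{\Large A short proof of the lower deviation theorem}

\medskip

{\Large for the maximum of branching Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.} We give an elementary proof of the theorem of
Derrida and Shi on lower deviations of the maximum of branching Brownian
motion. In both regimes, the upper bound comes from Gronwall's inequality for a
negative exponential moment of the maximum.
\end{quote}

\section{Introduction}
\label{s:intro}

The maximum $X_{\max}(t)$ of a branching Brownian motion (BBM) has been studied
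for half a century, largely through its connection with travelling fronts. In
this process, particles move on the line as independent Brownian motions of
variance $\sigma^2$ per unit time, and each of them splits in two at rate $1$.
At time $0$ there is one particle, located at $0$.

McKean \cite{McKean} showed that the distribution function of $X_{\max}(t)$
solves the F-KPP equation, and that $X_{\max}(t)/t$ tends in probability to
$\sqrt{2\sigma^2}$. Bramson \cite{Bramson} found the centring under which
$X_{\max}(t)$ converges in law, and Chauvin and Rouault \cite{CR} estimated the
probability of a speed larger than $\sqrt{2\sigma^2}$. Smaller speeds were
treated by Derrida and Shi \cite{DS}. Their result involves the positive root
of $\rho^2+2\rho=1$, namely
$$
\rho:=\sqrt2-1 .
$$

\begin{theorem}[Derrida and Shi \cite{DS}]
\label{t:main}
For every $\alpha<1$,
$$
\lim_{t\to\infty}\frac1t\ln\P\big(X_{\max}(t)\le\alpha\sqrt{2\sigma^2}\,t\big)
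=-\psi(\alpha),
$$
where
$$
\psi(\alpha):=
\begin{cases}
2\rho(1-\alpha) & \text{if } -\rho\le\alpha<1,\\
1+\alpha^2 & \text{if } \alpha\le-\rho .
\end{cases}
$$
\end{theorem}

The substance of the theorem is the upper bound. In \cite{DS} it is obtained by
selecting the dominant value of the first branching time, and comparing two
truncated moments of the distribution function at that time. One then applies a
quantitative left tail estimate of Chen \cite[Proposition 2.5]{Chen} and solves
a variational problem. A second method has been used for related questions by
Gantert and H\"ofelsauer \cite{GH}, \"Oz \cite{Oz} and Hou \cite{Hou}. It stops
the process when the population reaches a large threshold, estimates the cost
of each value of this time, and again ends with a variational problem. The
sharp asymptotics of Chen, He and Mallein \cite{CHM} take Theorem~\ref{t:main}
as an input.

We work instead with $\E[\ee^{-\lambda X_{\max}(t)}]$. After normalisation, this
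function of $t$ satisfies a linear integral inequality whose coefficient tends
to $0$, and the inequalities of Gronwall and Markov finish the proof. There is
no dominant time to locate and no variational problem over times. The rate at
which the coefficient tends to $0$ is irrelevant, so Chen's estimate gives way
to the weak law of large numbers for $X_{\max}(t)$. We prove the half of that
law which is needed, so that no earlier result on $X_{\max}(t)$ is assumed.

Several ingredients are borrowed. From \cite{DS} we take the event used for the
lower bound, the decomposition at the first branching time, and the observation
that its quadratic term is negligible behind the front. Identity \eqref{exact}
below is the counterpart, for negative exponents, of a relation used by
Berestycki, Brunet and Derrida \cite{BBD} and by Brunet \cite{Brunet} to study
the position of the front and the region ahead of it. Linearising a branching
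equation in order to bound negative moments is a familiar device for fixed
points of the smoothing transform; see Liu \cite{Liu}.

By scaling, we take $\sigma=1$ from now on, and write
$$
M_t:=X_{\max}(t),\qquad u(x,t):=\P(M_t\le x).
$$
To treat the two regimes together, we fix $\alpha<1$ and put
$\beta:=\max(\rho,-\alpha)$. Then
\begin{equation}
\psi(\alpha)=(1-\alpha)\,\frac{1+\beta^2}{1+\beta}=1-\beta^2-2\alpha\beta .
\label{psi}
\end{equation}
This is clear if $\beta=-\alpha$. If $\beta=\rho$, it follows from
$1+\rho^2=2\rho(1+\rho)$ and $1-\rho^2=2\rho$.

Let $B$ be a standard Brownian motion. We shall use the fact that the mean
number of particles above $x$ at time $t$ is $\ee^t\,\P(B_t>x)$, and the
Gaussian estimates
\begin{equation}
\P(B_1>z)\le\tfrac12\,\ee^{-z^2/2}\quad(z\ge0),
\qquad
\P(B_1>z)=\ee^{-z^2/2+o(z^2)}\quad(z\to\infty).
\label{gauss}
\end{equation}

The first expression in \eqref{psi} arises from the lower bound, proved in
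Section~\ref{s:lb}, and the second from the upper bound, proved in
Section~\ref{s:ub}. Section~\ref{s:conclusion} records a by-product of the
method.

\section{Lower bound}
\label{s:lb}

For every $s\ge0$, \eqref{gauss} gives
$$
\P(M_s>\sqrt2\,s)\le\ee^s\,\P(B_s>\sqrt2\,s)\le\tfrac12 .
$$
Let $\tau:=\frac{1-\alpha}{1+\beta}\,t$. Then $0<\tau\le t$ and
$-\sqrt2\,\beta\tau+\sqrt2\,(t-\tau)=\sqrt2\,\alpha t$. Suppose that at time
$\tau$ the initial particle has not yet split and lies below
$-\sqrt2\,\beta\tau$. With conditional probability at least $\frac12$, none of
its descendants at time $t$ has gained more than $\sqrt2\,(t-\tau)$ since time
$\tau$. Hence
$$
u(\sqrt2\,\alpha t,t)
\ge\tfrac12\,\ee^{-\tau}\,\P(B_\tau\le-\sqrt2\,\beta\tau)
=\ee^{-(1+\beta^2)\tau+o(t)}
=\ee^{-\psi(\alpha)t+o(t)},
$$
by \eqref{gauss} and \eqref{psi}. This is the lower bound in
Theorem~\ref{t:main}.

\section{Upper bound}
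\label{s:ub}

Let $M'$ be a copy of $M$, with $B$, $M$ and $M'$ independent, and write
$x\vee y:=\max(x,y)$. Conditioning on the first branching time shows that, for
every Borel function $g\ge0$,
\begin{equation}
\E[g(M_t)]=\ee^{-t}\,\E[g(B_t)]
+\int_0^t\ee^{-\tau}\,
\E\big[g\big(B_\tau+(M_{t-\tau}\vee M'_{t-\tau})\big)\big]\d\tau .
\label{branch}
\end{equation}

Fix $\lambda>\sqrt2\,\rho$, and set
$$
a:=1-\frac{\lambda^2}{2},\qquad f(t):=\ee^{at}\,\E[\ee^{-\lambda M_t}].
$$
The position along one line of descent is a Brownian motion lying below $M$, so
$f(t)\le\ee^{at}\,\E[\ee^{-\lambda B_t}]=\ee^t$. In particular, $f$ is locally
bounded. Take $g(x)=\ee^{-\lambda x}$ in \eqref{branch}. Since
$\ee^{-\tau}\,\E[\ee^{-\lambda B_\tau}]=\ee^{-a\tau}$, multiplying by
$\ee^{at}$ and substituting $s=t-\tau$ gives
\begin{equation}
f(t)=1+\int_0^t\ee^{as}\,\E\big[\ee^{-\lambda(M_s\vee M'_s)}\big]\d s .
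\label{exact}
\end{equation}

We have $a<1-\rho^2=2\rho<\sqrt2\,\lambda$, so we may choose $c\in(0,\sqrt2)$
with $\lambda c>a$. According to whether $M'_s>cs$ or not,
\begin{equation}
\ee^{-\lambda(M_s\vee M'_s)}
\le\ee^{-\lambda cs}+\ee^{-\lambda M_s}\,{\bf 1}_{\{M'_s\le cs\}} .
\label{key}
\end{equation}
The two factors of the last term are independent. With
$K:=1+(\lambda c-a)^{-1}$, \eqref{exact} therefore yields
$$
f(t)\le K+\int_0^t u(cs,s)\,f(s)\d s ,
$$
and by Gronwall's inequality,
\begin{equation}
f(t)\le K\exp\Big(\int_0^t u(cs,s)\d s\Big).
\label{gronwall}
\end{equation}
The integrand is controlled by one half of the classical law of large numbers,
whose proof is recalled below.

\begin{lemma}
\label{l:lln}
If $0<c<\sqrt2$, then $u(ct,t)\to0$ as $t\to\infty$.
\end{lemma}

Thus $f(t)\le\ee^{o(t)}$. Markov's inequality gives
$u(\sqrt2\,\alpha t,t)\le\ee^{(\sqrt2\,\alpha\lambda-a)t}f(t)$, whence
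$$
\limsup_{t\to\infty}\frac1t\ln u(\sqrt2\,\alpha t,t)
\le\sqrt2\,\alpha\lambda+\frac{\lambda^2}{2}-1
\qquad\text{for every }\lambda>\sqrt2\,\rho .
$$
As $\beta\ge\rho$, we can let $\lambda$ decrease to $\sqrt2\,\beta$. The
right-hand side tends to $2\alpha\beta+\beta^2-1$, which equals $-\psi(\alpha)$
by \eqref{psi}. This proves Theorem~\ref{t:main}. \hfill$\square$

\bigskip

\noindent{\it Proof of Lemma \ref{l:lln}.} For $c\in(0,\sqrt2)$, let
$q(c):=\limsup_{t\to\infty}u(ct,t)$.

We first show that $q(c)<1$, by the embedding argument of Kingman
\cite{Kingman} and Biggins \cite{Biggins}. By \eqref{gauss}, there is $T>0$
with $\ee^T\,\P(B_T>cT)>1$. Count the particles at time $nT$ whose ancestral
path has gained more than $cT$ in each of the $n$ successive periods of length
$T$. These numbers form a Galton--Watson process of mean
$\ee^T\,\P(B_T>cT)>1$, which survives with some probability $\delta>0$. Given
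$t=nT+r$ with $0<r\le T$, follow one line of descent from one of these
particles for the remaining time $r$. This gives
$$
1-u(ct,t)\ge\delta\,\P(B_r>cr)\ge\delta\,\P(B_1>c\sqrt T\,),
$$
so $q(c)<1$.

Now let $c<c'<\sqrt2$. By \eqref{branch},
$$
u(ct,t)\le\ee^{-t}+\int_0^t\ee^{-\tau}\,
\E\big[u(ct-B_\tau,\,t-\tau)^2\big]\d\tau .
$$
For fixed $\tau$ and $B_\tau$, we have $ct-B_\tau\le c'(t-\tau)$ once $t$ is
large. Since $u$ is nondecreasing in its first argument and bounded by $1$, the
reverse Fatou lemma gives $q(c)\le q(c')^2$. Going from $c$ to $c'$ in $k$
increasing steps, we obtain $q(c)\le q(c')^{2^k}$ for every $k\ge1$. As
$q(c')<1$, it follows that $q(c)=0$. \hfill$\square$

\section{Conclusion and remarks}
\label{s:conclusion}

In this proof, the transition at $\alpha=-\rho$ comes from the constraint on
$\lambda$. For a particle that never splits, the best exponent in Markov's
inequality is $\lambda=-\sqrt2\,\alpha$ (when $\alpha<0$). If $\alpha<-\rho$,
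this exponent is admissible in Section~\ref{s:ub} and produces the parabola
$1+\alpha^2$. Otherwise $\lambda$ is held at the threshold $\sqrt2\,\rho$, and
$\psi$ follows the tangent to the parabola at $-\rho$.

The argument also yields a bound that is uniform in space and time. By
Theorem~\ref{t:main}, $u(cs,s)$ decays exponentially, so the integral in
\eqref{gronwall} stays bounded. Hence, for every $\lambda>2-\sqrt2$, the
function $f$, which is increasing by \eqref{exact}, has a finite limit
$C_\lambda$, and
$$
u(x,t)\le C_\lambda\,\ee^{\lambda x-(1-\lambda^2/2)t}
\qquad\text{for all }x\in\R,\ t\ge0 .
$$
By \eqref{exact} and Fubini's theorem,
$$
C_\lambda=1+\lambda\int_0^\infty\!\!\int_{\R}
\ee^{(1-\lambda^2/2)s-\lambda y}\,u(y,s)^2\d y\d s .
$$
For $\alpha<-\rho$ and $\lambda=-\sqrt2\,\alpha$, this is, up to an explicit
factor, the constant in the sharp asymptotics of $u(\sqrt2\,\alpha t,t)$
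predicted in \cite{DS2} and established in \cite{CHM}. We thus recover the
finiteness of that constant, though not the sharp asymptotics themselves.

\end{document}
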